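# How far can passive collisions go? Optimal fidelities for Dicke-state preparation with one final phase layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial-SWAP collisions followed by one layer of local phase rotations turn a product state into an approximate Dicke state. Published searches over two constant collision angles level off at a mean fidelity of about 0.77 for 11–20 qubits, and the limit of such passive preparation has remained open. We determine the optimal fidelity over all passive sequences and show that the established collision order approaches it when one global angle is reset between subrounds. The optimum exceeds 0.975 for every Dicke state and 0.99 up to 20 qubits, as shown by final phases given by the zeros of a Gegenbauer polynomial. Polynomially many collisions suffice for fidelity 0.97. For large registers, exact passive preparation is possible if and only if there are at most three excitations. The original constant-angle protocol also passes its reported values once the stopping time is unrestricted. It exceeds 0.94 on twelve benchmark targets, reaches 0.96 on the target with the lowest reference value, 0.633, and stays above 0.92 for the central Dicke states of all sufficiently large odd registers. All results are analytical.

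## I. Introduction

A Dicke state spreads a fixed number of excitations symmetrically over a qubit register [1]. Such states are resources for sensing and quantum networks, and the cost of preparing them depends strongly on the available controls. General gate sets prepare them exactly with small circuits [2,3]. Heisenberg-coupled arrays can generate them when one qubit is driven during the evolution [4].

Collision models need less control. Çakmak *et al.* entangled separate registers through partial-SWAP collisions with a shuttle qubit [5]. Vu *et al.* extended the scheme to several excitations, using two global collision angles and one final layer of $Z$ rotations [6]. We call a protocol *passive* if, like this one, it applies no single-qubit operation before the last collision.

Reference [7] compared learned and classical searches over the two angles for 65 targets with 11–20 qubits. The leading methods reached mean fidelities of 0.760–0.767, against 0.771 for a more extensive reference search. Its authors derived conservation laws for the collisions and suggested that further gains require more control, while noting that the maximal fidelity had not been bounded. The known ceilings apply only at singular angles [8]. With phase layers inserted after every round, Nguyen *et al.* numerically exceed 0.999 for sector dimensions up to 1716 [8].

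In this paper we ask what the passive restriction itself costs. For $N$ qubits and $K\le N/2$ excitations we obtain five results.

(i) The optimal passive fidelity is an overlap of two total-spin distributions. It bounds the protocol of Refs. [6,7] at all angles and times. The same collision order approaches it if the shuttle angle may change between subrounds.

(ii) This optimum exceeds 0.975 for all $N$ and $K$, and 0.99 for all 65 benchmark targets.

(iii) For large $N$ it equals one exactly when $K\le3$.

(iv) Fidelity 0.97 requires only polynomially many subrounds.

(v) With constant angles and a free stopping time, the fidelity exceeds 0.94 on twelve benchmark targets. On the eleven that have reference values, the mean rises from 0.772 to more than 0.95.

Result (i) builds on the theory of symmetric state conversion [9] and on the description of exchange circuits by Marvian, Liu, and Hulse [10]. Result (v) uses Kronecker's theorem in the way familiar from pretty good state transfer [11]. Its main step is a proof that the relevant quasienergies are independent.

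Section II defines the protocols and Sec. III derives the optimum. Section IV presents results (ii)–(v), and Sec. V discusses their scope. The longer proofs are in the appendices.

## II. Collision protocols and fidelity objective

### A. Target, input, and collisions

Throughout, $N\ge4$, $1\le K\le N/2$, $L=N-K$, and $C=\binom NK$. The target and the input are

$$
|D\rangle=C^{-1/2}\sum_{|z|=K}|z\rangle,\qquad |\psi_0\rangle=|1\rangle^{\otimes K}|0\rangle^{\otimes L}. \tag{1}
$$

The $K$ excited qubits are the shuttles, and the other $L$ are the register sites. A collision is the gate $U_{ij}(\gamma)=e^{i\gamma S_{ij}}$, where $S_{ij}$ swaps qubits $i$ and $j$. Up to a global phase, the final layer acts as $V(\boldsymbol\phi)|z\rangle=e^{iz\cdot\boldsymbol\phi}|z\rangle$. A product $U$ of collisions has fidelity

$$
F=|\langle D|V(\boldsymbol\phi)U|\psi_0\rangle|^2. \tag{2}
$$

### B. Three levels of passive control

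In Refs. [6,7] the shuttles take turns. During a *subround*, the active shuttle collides at angle $\gamma_{\rm sh}$ with the register sites in a fixed order $b_1,\dots,b_L$. Collisions at angle $\gamma_{\rm in}$ between register neighbors are interspersed. A *round* consists of $K$ subrounds. Our constructions set $\gamma_{\rm in}=0$, so the subround of shuttle $a$ is

$$
U_a(\gamma)=U_{ab_L}(\gamma)\cdots U_{ab_1}(\gamma),\qquad\gamma=\gamma_{\rm sh}. \tag{3}
$$

We consider three suprema of Eq. (2), each over all final phases and all finite lengths:

- $F_{\rm const}$ refers to the original protocol, with both angles constant.
- $F_{\rm mod}$ refers to the *modulated* protocol, in which $\gamma_{\rm in}=0$ and $\gamma_{\rm sh}$ may change between subrounds.
- $F_{\rm pas}$ refers to arbitrary sequences of collisions, with any pairs and angles.

## III. Exact optimum of passive preparation

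### A. A ceiling from the total-spin weights

Let $\Pi_j$ project the weight-$K$ sector onto total spin $J=N/2-j$, for $j=0,\dots,K$. These subspaces carry inequivalent irreducible representations of the permutation group, of dimensions $d_j=\binom Nj-\binom N{j-1}$. With $|D_\phi\rangle=V(\boldsymbol\phi)^\dagger|D\rangle$, define

$$
p_j=\|\Pi_j\psi_0\|^2=\frac{d_j}{C},\qquad q_j(\boldsymbol\phi)=\|\Pi_jD_\phi\|^2. \tag{4}
$$

The value of $p_j$, derived in Ref. [7], follows because $\Pi_j$ has a constant diagonal. Collisions commute with every $\Pi_j$. The Cauchy–Schwarz inequality in each sector therefore gives, as in Ref. [9],

$$
F\le\mathcal B(\boldsymbol\phi):=\Bigl(\sum_{j=0}^K\sqrt{p_jq_j(\boldsymbol\phi)}\Bigr)^2. \tag{5}
$$

For the converse we use the following consequence of Theorem 1 of Ref. [10]. *If a rotation-invariant Hermitian operator $H$ is traceless in every total-spin sector, then $e^{iH}$ is a finite product of collisions, up to a global phase.* Collisions thus realize any independent choice of matrices in the groups $SU(d_j)$.

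For $j\ge1$ we have $d_j\ge2$, so $SU(d_j)$ maps any unit vector to any other, including its phase. The sector $j=0$ is aligned by the global phase. Equation (5) is therefore attained for every $\boldsymbol\phi$.

### B. Reaching the ceiling with one global angle

The modulated protocol can imitate any collision. Since $U_a(0)=I$, shuttles can be skipped, and the operators $U_a(\gamma)$ can be applied in any order. We expand about full SWAP, a regime also analyzed in Ref. [8].

Put $b_0=a$. Up to a phase, $U_a(\pi/2)$ is the rotation $R$ of the ring $(b_0,\dots,b_L)$ by one site, and $R^{-1}=R^L$. Commuting the full swaps to the left gives

$$
R^{-1}U_a(\pi/2+\delta)\propto e^{i\delta S_{b_{L-1}b_L}}\cdots e^{i\delta S_{b_0b_1}}. \tag{6}
$$

Let $H_e$ be the sum of the swaps on all ring bonds except $e$. Conjugating Eq. (6) by powers of $R$ gives $e^{i\delta H_e}+O(N^2\delta^2)$ for each of the $L+1$ bonds. A single swap is the combination

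$$
S_e=\frac1L\sum_{e'}H_{e'}-H_e. \tag{7}
$$

A first-order product formula [12] with $n$ steps then approximates $e^{i\gamma S_e}$, for $|\gamma|\le\pi$, to error $O(N^2/n)$. The rings of all shuttles together connect all qubits, so any pair can be reached with $O(N)$ bond swaps.

Every collision is thus reproduced to error $\epsilon$ by $\mathrm{poly}(N,1/\epsilon)$ subrounds, and

$$
F_{\rm const}\le F_{\rm mod}=F_{\rm pas}=\max_{\boldsymbol\phi}\mathcal B(\boldsymbol\phi). \tag{8}
$$

### C. Spin weights in terms of the final phases

Write $w_l=e^{-i\phi_l}$. Let $m_d$ be the average of $\prod_{l\in X}w_l\prod_{l\in Y}\bar w_l$ over ordered pairs of disjoint $d$-element sets of qubits. These numbers are real, and $m_0=1$.

Let $\sigma$ be the average of $|D_\phi\rangle\langle D_\phi|$ over qubit permutations. By Schur's lemma, $\sigma=\sum_jq_j\Pi_j/d_j$. In the computational basis, its entry between two strings related by moving $d$ excitations is $m_d/C$. Each string has $\binom Kd\binom Ld$ such partners. Evaluating $C\operatorname{tr}\sigma^2$ in both ways gives

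$$
\chi^2:=\sum_j\frac{q_j^2}{p_j}-1=\sum_{d=1}^K\binom Kd\binom Ld m_d^2. \tag{9}
$$

Hölder's inequality applied to $q_j=(p_jq_j)^{1/3}(q_j^2/p_j)^{1/3}$ yields

$$
\mathcal B\ge\frac1{1+\chi^2}. \tag{10}
$$

Moreover, $\mathcal B=1$ holds exactly when $q=p$, that is, when $\chi^2=0$.

The $m_d$ are determined by the elementary symmetric polynomials $e_k(w_1,\dots,w_N)$. Expanding the squared modulus gives the invertible triangular system

$$
\frac{|e_k|^2}{\binom Nk}=\sum_{d=0}^k\binom kd\binom{N-k}d m_d,\qquad k\le N/2. \tag{11}
$$

## IV. Results

### A. Closed-form phases for all targets

One phase pattern serves every excitation number. Put $\nu=\sqrt N$ and $M=N+\nu$. Choose $\phi_l\in(0,2\pi)$ so that the numbers $\cos(\phi_l/2)$ are the $N$ zeros of the Gegenbauer polynomial $C_N^{(\nu+1)}$. Its Fourier expansion is [13]

$$
C_N^{(\nu+1)}(\cos\alpha)=\sum_{k=0}^N\frac{(\nu+1)_k(\nu+1)_{N-k}}{k!\,(N-k)!}e^{i(N-2k)\alpha},
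$$

where $(x)_k$ is the rising factorial. The $w_l$ are the roots of the polynomial with these coefficients, so

$$
|e_k|=\binom Nk\frac{(\nu+1)_k}{(M-k+1)_k}. \tag{12}
$$

In Appendix A we solve Eq. (11) for these values and bound the solution. The result is

$$
F_{\rm mod}\ge\left[1+\frac{\tau^2}4+\frac{5\tau^3}{11(1-\tau)}\right]^{-1},\qquad\tau=\frac{K(N-K)}{(N+\sqrt N)^2}. \tag{13}
$$

We always have $\tau<1/4$, and $\tau<0.167$ when $N\le20$. Hence

$$
F_{\rm mod}>0.975\ \text{ for all }N,K,\qquad F_{\rm mod}>0.99\ \text{ for }N\le20. \tag{14}
$$

At low filling the optimal infidelity is $O(K^2/N^2)$. On the benchmark family of Ref. [7], the conservation laws account for an infidelity below 0.01, whereas the reported mean infidelity is about 0.23.

### B. Exact preparation stops at three excitations

By Eqs. (8), (9), and (11), a finite passive sequence prepares $|D\rangle$ exactly if and only if there are unimodular $w_1,\dots,w_N$ with

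$$
|e_k(w)|^2=\binom Nk,\qquad k=1,\dots,K. \tag{15}
$$

We show that there is an $N_0$ such that

$$
F_{\rm pas}=1\iff K\le3\qquad(N\ge N_0). \tag{16}
$$

Let $s_k=\sum_lw_l^k$. After a common rotation, the condition for $k=1$ reads $s_1=\sqrt N$. Put $b=s_2/N$. Since $|s_k|\le N$, Newton's identities give

$$
\frac{2e_2}N=1-b,\quad\frac{6e_3}{N^{3/2}}=1-3b+O(N^{-1/2}),\quad\frac{24e_4}{N^2}=1-6b+3b^2+O(N^{-1/2}). \tag{17}
$$

Suppose that the first four conditions in Eq. (15) held for infinitely many $N$. A limit point $b$ would satisfy

$$
|1-b|^2=2,\qquad|1-3b|^2=6,\qquad|1-6b+3b^2|^2=24. \tag{18}
$$

The first two equations force $b=(-1\pm i\sqrt2)/3$. The left side of the third is then $64/3$, a contradiction. This excludes every $K\ge4$.

For $K\le3$, let $b_0=(-1+i\sqrt2)/3$. Appendix B constructs, for large $N$, phases with $s_1=\sqrt N$ and $s_2=Nb$ that depend continuously on $b$ in a fixed small disc around $b_0$. On that disc the map

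$$
b\mapsto\Bigl(|e_2|^2\big/\tbinom N2-1,\ |e_3|^2\big/\tbinom N3-1\Bigr)
$$

converges uniformly to $(|1-b|^2/2-1,\ |1-3b|^2/6-1)$. The limit has a nondegenerate zero at $b_0$, because the two circles cross transversally. By stability of the winding number, the finite-$N$ map also has a zero for large $N$. This proves Eq. (16).

### C. Polynomial collision depth

The argument of Sec. III A does not control the sequence length, and the spin sectors can be exponentially large. Nevertheless, there is an absolute constant $\beta$ such that the modulated protocol reaches

$$
F\ge0.97\ \text{ within }N^\beta\text{ subrounds, for all }N\text{ and }K. \tag{19}
$$

The proof has two steps. Appendix B shows that, for large $N$, phases with at most seven distinct values give $\mathcal B>0.975$ for every $K$. For such phases, both $\psi_0$ and $D_\phi$ are symmetric within a bounded number of blocks of qubits. Appendix C uses this to approximate the transformation that attains Eq. (5), with norm error $10^{-3}$ and polynomially many subrounds.

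The resulting fidelity is at least $(\sqrt{0.975}-10^{-3})^2>0.97$. The finitely many smaller values of $N$ are covered by Eq. (14), after enlarging $\beta$.

### D. Constant angles at long times

We now return to the unmodified protocol. For coprime $N$ and $K$ and every real $c$, we prove

$$
F_{\rm const}\ge\frac1C\left(\frac4{1+c^2}\right)^{K}\left[\sum_{n=0}^Kp_{K-n}\bigl|P_n^{(0,L-K)}(ic)\bigr|\right]^2, \tag{20}
$$

where $P_n^{(0,L-K)}$ is a Jacobi polynomial. The construction uses $\gamma_{\rm in}=0$, a small constant $\gamma=\gamma_{\rm sh}$, and one common final phase $\theta$ on the register sites, with $c=\cot(\theta/2)$.

Up to a global phase, a collision equals $I+g(I-S_{ab})$ with $g=(e^{-2i\gamma}-1)/2$. One round is then a polynomial $W(g)=I+gH+O(g^2)$, where

$$
H=\sum_{a,b}(I-S_{ab})=\frac{KL}2+\mathbf J_A^2+\mathbf J_B^2-\mathbf J^2. \tag{21}
$$

Here $\mathbf J_A$ and $\mathbf J_B$ are the total spins of the shuttles and of the register sites. In the sector of weight $j\le K$, the largest eigenvalue of $H$ is simple. It has $J_A=K/2$, $J_B=L/2$, and $J=N/2-j$.

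Analytic perturbation theory [14] for $(W-I)/g$ gives an eigenvalue $\rho_j(g)$ of $W$ that is analytic near zero, with $\rho_j(0)=1$ and $\rho_0\equiv1$. Its eigenvector keeps spin $N/2-j$. Lowering it to weight $K$ gives a unit eigenvector $\xi_j(\gamma)$.

The subspace with maximal $J_A$ and $J_B$ contains $\psi_0$ and contains each total spin once. With suitable phases, therefore,

$$
\psi_0=\sum_{j=0}^K\sqrt{p_j}\,\xi_j(\gamma)+o(1)\qquad(\gamma\to0). \tag{22}
$$

Because $W$ is unitary for real $\gamma$, this error does not grow with time.

Appendix D shows that $\log\rho_1,\dots,\log\rho_K$, taken to vanish at $g=0$, are linearly independent functions. Each nonzero integer combination is thus a nonconstant analytic function, and it lies in $2\pi i\mathbb Z$ only at countably many angles. For all other small $\gamma$, Kronecker's theorem makes the points $(\rho_1^n,\dots,\rho_K^n)$, $n\ge1$, dense in the torus. Some stopping time therefore aligns all $K+1$ contributions as accurately as desired. Letting $\gamma\to0$ gives

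$$
F_{\rm const}\ge\Bigl(\sum_j|\langle D|V\Pi_j|\psi_0\rangle|\Bigr)^2. \tag{23}
$$

To evaluate the terms, let $\mathcal A_d$ map a string to the sum of all strings obtained by moving $d$ excitations. With $x=e^{i\theta}$, we have $\langle D|V=C^{-1/2}\sum_dx^d\langle\psi_0|\mathcal A_d$. The eigenvalue of $\mathcal A_d$ on sector $j$ is the Eberlein polynomial $\sum_h(-1)^h\binom jh\binom{K-j}{d-h}\binom{L-j}{d-h}$ [15]. Hence

$$
\begin{aligned}
\langle D|V\Pi_j|\psi_0\rangle&=\frac{p_j}{\sqrt C}(1-x)^j\sum_k\binom{K-j}k\binom{L-j}kx^k\\
&=\frac{p_j}{\sqrt C}(1-x)^KP_{K-j}^{(0,L-K)}\!\left(\frac{1+x}{1-x}\right).
\end{aligned} \tag{24}
$$

Since $(1+x)/(1-x)=ic$ and $|1-x|^2=4/(1+c^2)$, Eq. (20) follows.

All terms in Eq. (20) are nonnegative, so truncating the sum preserves the bound. We take $c=1/5$ and keep $n\le6$. Table I lists the required Jacobi values and Table II the resulting fidelities.

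**Table I.** Values of $|P_n^{(0,L-K)}(i/5)|$, rounded down.

| $L-K$ | $n=0$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| 1 | 1 | 0.583 | 0.632 | 0.608 | 0.681 | 0.739 | 0.843 |
| 2 | 1 | 1.077 | 0.640 | 1.023 | 0.861 | 1.170 | 1.173 |
| 3 | 1 | 1.581 | 0.900 | 1.422 | 1.304 | 1.653 | 1.770 |

**Table II.** All benchmark targets with $\gcd(N,K)=1$ and $L-K\le3$. The reference values come from finite-horizon searches [7]. The lower bounds follow from Eq. (20) and Table I and allow any stopping time.

| $(N,K)$ | Reference | $F_{\rm const}\ge$ | $(N,K)$ | Reference | $F_{\rm const}\ge$ |
|---|---|---|---|---|---|
| (11,4) | 0.912 | 0.945 | (16,7) | 0.702 | 0.968 |
| (11,5) | 0.914 | 0.940 | (17,7) | 0.808 | 0.945 |
| (12,5) | 0.800 | 0.972 | (17,8) | 0.688 | 0.948 |
| (13,5) | 0.891 | 0.945 | (19,8) | 0.775 | 0.945 |
| (13,6) | none | 0.944 | (19,9) | 0.650 | 0.948 |
| (15,7) | 0.718 | 0.947 | (20,9) | 0.633 | 0.962 |

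The reference values for $N=2K+1$ fall with system size, but the attainable fidelity stays high. Set $c=N^{-1/2}$ and $r=2n/\sqrt N$. As $N\to\infty$, Stirling's formula gives

$$
p_{K-n}\sim\frac2{\sqrt N}\,re^{-r^2/2},\qquad\frac1C\left(\frac4{1+c^2}\right)^K\sim\sqrt{\frac{\pi N}{8e}}.
$$

For the Jacobi factor we use $(1+\xi)P_n^{(0,1)}(\xi)=P_n(\xi)+P_{n+1}(\xi)$, where $P_n$ is the Legendre polynomial. Its power series gives $|P_n(ic)|\sim\sqrt{2/(\pi n)}\cosh(nc)$ for even $n$, with $\sinh$ in place of $\cosh$ for odd $n$. One of the two terms is real and the other imaginary, so $|P_n^{(0,1)}(ic)|^2\sim2\cosh(r)/(\pi n)$.

These limits are uniform on compact intervals of $r>0$. Passing to the Riemann integral gives

$$
\liminf_{N=2K+1\to\infty}F_{\rm const}\ge\sqrt{\frac2{\pi e}}\left[\int_0^\infty\!\sqrt{r\cosh r}\;e^{-r^2/2}\,dr\right]^2\ge\frac{1.345^2\,\Gamma(3/4)^2}{\sqrt{\pi e}}>0.92. \tag{25}
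$$

The second inequality uses $(1+0.23r^2)^2\le1+r^2/2+r^4/24+r^6/720\le\cosh r$.

## V. Discussion

### A. What limits the reported fidelities

Three restrictions enter the benchmark of Ref. [7]: passivity, constant angles, and a finite horizon. Equation (14) shows that the first costs less than 0.01 on every benchmark target. For the targets of Table II, the first two together cost less than 0.06. On those targets, the rest of the reported infidelity is due to the finite horizon and search.

The amplitude deficit observed in Ref. [7] can therefore be removed almost entirely without interleaved phases. Equation (16) identifies where additional symmetry-breaking control does become necessary, namely for exact preparation with four or more excitations in large registers. The interleaved protocol of Ref. [8] gives higher numerical fidelities at the sizes tested there, using $N-1$ individually addressed phases per round. Equations (14) and (19) hold at every size and need individual control only in the last layer.

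### B. Scope and limitations

The constructions are not claimed to fit within the 200 subrounds used in Ref. [7]. Kronecker's theorem gives no useful bound on the waiting time in Eq. (20), and the exponent in Eq. (19) is large. Ordinary Dicke circuits [2,3] are much shorter where their gates are available. The modulated protocol also uses one parameter per subround instead of two in total.

Our proof of Eq. (20) requires coprime $N$ and $K$, and the bound is strong only near half filling. The exact value of $F_{\rm const}$ remains open. The constants in Eq. (14) are lower bounds, and we have not determined $N_0$. All statements concern noiseless dynamics.

## VI. Conclusions

We determined the optimal fidelity of Dicke-state preparation by partial-SWAP collisions and one final phase layer. It exceeds 0.975 for every target, although in large registers it equals one only up to three excitations. One time-dependent global angle approaches this optimum and reaches 0.97 at polynomial depth. For coprime targets near half filling, constant angles already give fidelities well above the published values. Finding short sequences with comparable fidelity is the main remaining problem.

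## Appendix A: Moments of the Gegenbauer phases

### 1. Closed form

We claim that the phases of Eq. (12) have

$$
m_d=\frac{d!}{(-M)_d}\,y_d,\qquad y_d=\sum_{i=0}^d\frac{(-d)_i(-\nu)_i(\nu+1)_i}{i!^2(-M)_i}. \tag{A1}
$$

It suffices to verify Eq. (11). We write $\binom kd\binom{N-k}d=(-k)_d(k-N)_d/d!^2$ and sum over $d$ first. The Chu–Vandermonde identity [16] gives

$$
\sum_{d=i}^k\frac{(-k)_d(k-N)_d(-d)_i}{d!\,(-M)_d}=\frac{(-k)_i(k-N)_i}{(\nu+1)_i}\,\frac{(\nu+1)_k}{(M-k+1)_k}.
$$

The remaining sum over $i$ is balanced because $M=N+\nu$. The Pfaff–Saalschütz identity [16] evaluates it as

$$
{}_3F_2(-k,k-N,-\nu;1,-M;1)=\binom Nk\frac{(\nu+1)_k}{(M-k+1)_k}.
$$

The right side of Eq. (11) is thus $\binom Nk[(\nu+1)_k/(M-k+1)_k]^2$, as Eq. (12) requires.

### 2. Uniform bound

For integers $\nu\le M$, the sum $y_d$ is the Hahn polynomial $Q_\nu(d;0,0,M)$. Put $A_d=(d+1)(M-d)$ and $f_d=A_d(y_{d+1}-y_d)$. The Hahn difference equation [17] reads $f_d-f_{d-1}=-\nu(\nu+1)y_d$. For fixed $d$ this is a rational identity in $\nu$ and $M$, so it also holds at our noninteger values. Since $\nu(\nu+1)=M$,

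$$
f_d=f_{d-1}-My_d,\qquad y_0=1,\quad y_1=0,\quad y_2=-\frac M{2(M-1)}. \tag{A2}
$$

We use a discrete version of Sonin's monotonicity argument [13]. Define

$$
G_d=My_d^2+\frac{(f_d+f_{d-1})^2}{4A_d-M}=My_{d+1}^2+\frac{(f_{d+1}+f_d)^2}{4A_d-M}. \tag{A3}
$$

The two forms agree because

$$
(2f_d+My_d)^2-(2f_d-My_{d+1})^2=M(4A_d-M)(y_{d+1}^2-y_d^2).
$$

For $d\le K$ the $A_d$ increase and $4A_d>M$. Equation (A3) then shows that $G_d$ is nonincreasing, and that $My_d^2\le G_2$ for $3\le d\le K$. Inserting Eq. (A2) gives

$$
\Bigl(1-\frac1M\Bigr)^2y_d^2\le\frac14+\frac{(3M-4)^2}{4M(11M-24)}\le\frac5{11}, \tag{A4}
$$

where the last step holds for $M\ge11/3$. For $d=2$ the left side equals $1/4$.

Finally, for $2\le d\le K$,

$$
\frac{\binom Kd\binom Ld}{\binom Md^2}=\tau^d\prod_{i=0}^{d-1}\frac{(1-i/K)(1-i/L)}{(1-i/M)^2}\le\tau^d\Bigl(1-\frac1M\Bigr)^2. \tag{A5}
$$

Indeed, every factor is at most one, and for $i=1$ we have $(1-1/K)(1-1/L)\le(1-2/N)^2\le(1-1/M)^4$. Since $|m_d|=|y_d|/\binom Md$, Eq. (9) gives $\chi^2\le\tau^2/4+(5/11)\sum_{d\ge3}\tau^d$. With Eq. (10), this proves Eq. (13).

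## Appendix B: Phases with at most seven values

### 1. Construction

Fix $b_0$ with $|b_0|<1$. There are three distinct unit complex numbers with mean $b_0$, namely a rotation of $1,e^{i\alpha},e^{-i\alpha}$ with $1+2\cos\alpha=3|b_0|$. Their six square roots are distinct and have first two moments $(0,b_0)$.

The map from six angles to these two complex moments has real rank four at this point. Otherwise a nonzero real trigonometric polynomial of degree at most two would have six zeros. The map therefore has a continuous local right inverse.

Put $n=\lfloor N/6\rfloor$ and $h=N-6n$. Assign $w=1$ to $h$ qubits. Assign $n$ qubits to each of the six angles that the inverse produces from the moments $\bigl((\sqrt N-h)/(6n),\,(Nb-h)/(6n)\bigr)$. For large $N$ and $b$ in a fixed small disc around $b_0$, this gives $s_1=\sqrt N$ and $s_2=Nb$, continuously in $b$.

### 2. Fidelity at $b=0$

The coefficient of $u^dv^d$ in $\prod_l(1+uw_l+v\bar w_l)$ is $B_d=\binom N{2d}\binom{2d}dm_d$. After dividing $u$ and $v$ by $\sqrt N$, the product converges locally uniformly to $e^{u+v-uv}$. For fixed $d$, therefore,

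$$
\frac{N^dm_d}{d!}\to(-1)^d\mathcal L_d,\qquad\mathcal L_d=\sum_{i=0}^d\binom di\frac{(-1)^i}{i!}.
$$

The $d$th term of Eq. (9), maximized over $K$, thus has limit superior at most $4^{-d}\mathcal L_d^2$. The Laguerre value $\mathcal L_d$ is also the limit of $y_d$ in Eq. (A1). Hence $\mathcal L_1=0$, $\mathcal L_2^2=1/4$, and $\mathcal L_d^2\le5/11$ for $d\ge3$.

To sum over $d$ we need a bound independent of $N$. For $|u|=|v|=r$, the mean of $|1+uw_l+v\bar w_l|^2$ over $l$ is at most $1+2r^2+4r/\sqrt N$. The arithmetic–geometric mean inequality and Cauchy's estimate give

$$
|B_d|\le r^{-2d}\bigl(1+2r^2+4r/\sqrt N\bigr)^{N/2}.
$$

Take $r^2=d/(N-2d)$, or let $r\to\infty$ if $2d=N$. With $t=2d/N$, the standard entropy bound on binomial coefficients gives

$$
B_d^2\le4^de^{4\sqrt d}\,t^{-2d}(1-t)^{2d-N}\le4^{d+1}\sqrt d\,e^{4\sqrt d}\binom N{2d}.
$$

Using $\binom Kd\binom Ld\le\binom N{2d}$ and $\binom{2d}d\ge4^d/(2\sqrt d)$, we obtain

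$$
\binom Kd\binom Ldm_d^2\le16\,d^{3/2}e^{4\sqrt d}\,4^{-d}. \tag{B1}
$$

The right side is summable. Dominated convergence gives $\limsup_N\max_K\chi^2\le1/64+5/528<0.0251$. By Eq. (10), $\mathcal B>0.975$ for all large $N$ and all $K$.

## Appendix C: Polynomial-length sequences

### 1. Reduction to two-level rotations

Group the qubits by phase value and by whether they are shuttles. Split further if necessary, so that the register sites form at least two blocks, as do the shuttles when $K\ge2$. This gives $m\le14$ nonempty blocks. Let $\mathcal W$ be the weight-$K$ subspace that is symmetric within each block. It contains $\psi_0$ and $D_\phi$.

On $\mathcal W$, block $i$ has a spin operator $\mathbf J_i$ with quantum number $\ell_i$ equal to half its size. The operators $H_i=(\mathbf J_1+\dots+\mathbf J_i)^2$ have eigenvalues $j_i(j_i+1)$, with $j_1=\ell_1$ and $j_m=J$. They define a basis $|j_2,\dots,j_m\rangle$ of polynomial size.

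The operator $X_i=\mathbf J_i\cdot\mathbf J_{i+1}$ changes only $j_i$, by at most one. Standard recoupling [18] gives the square of its real matrix element between $j_i=j-1$ and $j_i=j$ as

$$
\frac{\Delta_j(j_{i-1},\ell_i)\,\Delta_j(j_{i+1},\ell_{i+1})}{16j^2(4j^2-1)},\qquad\Delta_j(a,b)=[j^2-(a-b)^2][(a+b+1)^2-j^2]. \tag{C1}
$$

Whenever both states exist, the numerator is a positive integer. The element then has modulus at least $1/(2N^2)$, and we call the two states neighbors.

The neighbor graph is connected at fixed $J$. To see this, raise intermediate labels as long as possible. At the end, for each $2\le i<m$, either $j_i-j_{i-1}=\ell_i$ or $j_{i+1}-j_i=-\ell_{i+1}$. The increments are then maximal before some index and minimal after it. Their sum determines such a sequence uniquely.

Every sector of $\mathcal W$ with $J<N/2$ has dimension at least two. It contains one state with $(J_A,J_B)=(K/2,L/2)$ and another with $(K/2,L/2-1)$. The exception is $K=L$, $J=0$, where $(K/2-1,L/2-1)$ supplies the second state.

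Eliminating amplitudes along a spanning tree now maps any unit vector of a sector to any other, using a number of two-level rotations linear in the dimension. Two further rotations adjust the phase. Equation (5) is thus attained by polynomially many rotations between neighbors.

### 2. Isolating one rotation

The operator $\Lambda=4\sum_{i=2}^m(N+1)^{2i}H_i$ has distinct nonnegative integer eigenvalues $\Lambda_x$ on the basis states $x$. Let $\Omega=\Lambda+n_0\Lambda^2$, with an integer $n_0>2\|\Lambda\|$ of polynomial size. The difference $\Omega_x-\Omega_y$ determines both $\Lambda_x-\Lambda_y$ and $\Lambda_x^2-\Lambda_y^2$. For $x\ne y$ it therefore determines the ordered pair $(x,y)$.

Take an integer $Q>2\|\Omega\|$ of polynomial size and put $\theta_k=2\pi k/Q$. For neighbors $x,y$ coupled by $X_i$, a discrete Fourier sum gives, on $\mathcal W$,

$$
\frac2Q\sum_{k=0}^{Q-1}\cos[\theta_k(\Omega_x-\Omega_y)-\alpha]\,e^{i\theta_k\Omega}X_ie^{-i\theta_k\Omega}=(X_i)_{xy}\bigl(e^{i\alpha}|x\rangle\langle y|+\text{H.c.}\bigr). \tag{C2}
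$$

Evolution under this Hamiltonian for a time $O(N^2)$ performs the required rotation. Since $X_i$ is a combination of swaps and the identity, only the conjugations by $e^{i\theta\Omega}$ remain to be implemented.

Let $\bar\Omega$ be the average of $\Omega$ over qubit permutations. It commutes with all permutations, and hence with $\Omega$ and $X_i$. We may therefore replace $\Omega$ by $\Omega-\bar\Omega$ in the conjugations.

The difference $\Omega-\bar\Omega$ is a sum of polynomially many terms $h-h'$ of polynomial norm. Here $h$ is Hermitian, rotation invariant, and supported on at most four qubits, and $h'$ is a permuted copy. As observed in Ref. [10], such a difference is traceless in every spin sector of the qubits involved. Its evolution is therefore a product of collisions on at most eight qubits.

The length of these products is uniformly bounded. The compact group $\prod_jSU(d_j)$ for those qubits is covered by the closed sets of products of length $1,2,\dots$, up to global phases. By Baire's theorem one of these sets has interior, and finitely many of its translates cover the group.

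We now apply product formulas [12] to Eq. (C2), $X_i$, and $\Omega-\bar\Omega$, and replace each collision as in Sec. III B. All norms, times, and term counts are polynomial, and the nesting depth is fixed. A total error $\epsilon$ thus costs $\mathrm{poly}(N,1/\epsilon)$ subrounds.

## Appendix D: Independence of the quasienergies

Let $\gcd(N,K)=1$, so that $\kappa=L/K>1$. Suppose that $\sum_{j=1}^Kc_j\log\rho_j(g)$ vanishes near $g=0$. We show that all $c_j$ vanish, by continuing the relation to large positive $g$.

### 1. Continuation as a Perron root

Regard the shuttles as a queue with the active one at position 1. Let $T$ be one subround followed by the relabeling that moves position $i$ to $i-1$ and position 1 to $K$. Then $W=T^K$.

Following the Marshall–Lieb–Mattis sign rule [19], multiply each basis state by $(-1)^{n_B}$, where $n_B$ counts register excitations. A collision then has weight 1 on $00$ and on $11$. A single excitation stays with weight $1+g$ and is exchanged with weight $g$.

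For $g>0$ the matrix $T$ is nonnegative. The matrix $W$ has a positive diagonal and a positive entry for every single shuttle–register exchange. Both are therefore primitive in each weight sector.

The Perron root $t_j(g)$ of $T$ at weight $j$ is simple, and hence analytic for all $g>0$. For small $g>0$ we have $t_j^K=\rho_j$, since both are the eigenvalue of $W$ with the largest real part. Consequently

$$
\sum_{j=1}^Kc_j\log t_j(g)=0\qquad\text{for all }g>0. \tag{D1}
$$

### 2. Rescaling at large $g$

Put $\eta=1/(1+g)$. From each collision weight, extract one factor $\eta^{-1}$ per participating excitation. The reduced weights are 1 for an empty pair, 1 for a single excitation that stays, $1-\eta$ for an exchange, and $\eta^2$ for a doubly occupied pair.

Assign the height $h=i\kappa$ to queue position $i$ and $h=l-1+\kappa$ to site $b_l$. Follow each excitation through a subround, letting both stay in place at a doubly occupied collision. There are five possible moves.

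| Move | Number of collisions |
|---|---|
| position $i\ge2$ to position $i-1$ | $0$ |
| position 1 to position $K$ | $L$ |
| position 1 to $b_l$ | $l$ |
| $b_l$ to $b_{l'}$ with $l'\ge l$ | $l'-l+1$ |
| $b_l$ to position $K$ | $L-l+1$ |

In each case the count is $\kappa+h_{\rm final}-h_{\rm initial}$, reduced by $\kappa-1$ if the excitation ends on a register site. The heights contribute only a diagonal similarity transformation. Hence

$$
t_j=\eta^{-j\kappa}\,r_j(\eta^{\kappa-1},\eta). \tag{D2}
$$

Here $r_j(\varepsilon,\eta)$ is the Perron root of the matrix $\mathcal T(\varepsilon,\eta)$ built from the reduced weights, with an extra factor $\varepsilon$ for each excitation that ends on a register site. We now treat $\varepsilon$ and $\eta$ as independent variables.

### 3. The free-fermion point

At $\eta=0$ the collision is the exterior-algebra action of the matrix $\begin{pmatrix}1&1\\1&1\end{pmatrix}$, whose determinant vanishes. Order the modes as $(K,\dots,1,b_1,\dots,b_L)$, and move the active shuttle one place to the right after each collision. The gate is symmetric in its outputs and always acts on adjacent modes, so no fermionic signs arise. Returning an occupied shuttle to the back of the queue contributes $(-1)^{j-1}$.

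Thus $\mathcal T(\varepsilon,0)$ is the $j$th exterior power of a one-particle matrix in which the return step carries this sign. Consider an eigenvector of that matrix with eigenvalue $\lambda$. Let $v_l$ be its amplitude on $b_l$, and let $a_l$ be the amplitude on the active shuttle after collision $l$. Then $a_l=a_{l-1}+v_l$ and $\lambda v_l=\varepsilon a_l$. Closing the queue gives

$$
\lambda^K(1-\varepsilon/\lambda)^L=(-1)^{j-1}. \tag{D3}
$$

For small $\varepsilon$ there is one eigenvalue $\lambda_\omega$ near each root of $\omega^K=(-1)^{j-1}$, and the others tend to zero. The variable $z=\varepsilon/\lambda_\omega$ satisfies $z=(\varepsilon/\omega)(1-z)^\kappa$. Lagrange inversion gives

$$
\log\frac{\lambda_\omega}\omega=\sum_{n\ge1}\alpha_n\Bigl(\frac\varepsilon\omega\Bigr)^n,\qquad\alpha_n=(-1)^{n-1}\frac\kappa n\binom{n\kappa-1}{n-1}\ne0. \tag{D4}
$$

The eigenvalues of $\mathcal T(\varepsilon,0)$ near 1 correspond to sets of $j$ roots $\omega$ with product 1. They have the form $1+\varepsilon\kappa\sum\omega^{-1}+O(\varepsilon^2)$. Exactly one set maximizes the real part of the sum, namely $\omega=e^{i\pi(2k-j-1)/K}$ for $k=1,\dots,j$. It gives the Perron root. For $1\le n\le K-1$, therefore,

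$$
[\varepsilon^n]\log r_j(\varepsilon,0)=\alpha_n\frac{\sin(\pi jn/K)}{\sin(\pi n/K)}. \tag{D5}
$$

### 4. Joint analyticity and separation of exponents

At $\varepsilon=0$, all rows of $\mathcal T$ with an occupied register site vanish. The block with an empty register is the cyclic permutation of the queue, for every $\eta$. The eigenvalue 1 is thus isolated and semisimple.

The corresponding spectral projection is analytic near $(0,0)$ [14]. In an analytic basis of its range, $\mathcal T$ acts as $I+\varepsilon Y(\varepsilon,\eta)$ with $Y$ analytic. By the preceding subsection, $Y(0,0)$ has a simple eigenvalue of strictly largest real part. That eigenvalue continues analytically and gives the Perron root for small positive $\varepsilon$ and $\eta$. Hence $r_j$ extends analytically to a neighborhood of the origin, with $r_j(0,0)=1$.

Write $\sum_jc_j\log r_j=\sum_{n,l\ge0}\Phi_{nl}\varepsilon^n\eta^l$ and substitute $\eta=u^K$. Equations (D1) and (D2) become

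$$
-L\log u\sum_jjc_j+\sum_{n,l\ge0}\Phi_{nl}\,u^{n(L-K)+lK}=0. \tag{D6}
$$

Letting $u\to0$ gives $\sum_jjc_j=0$, and the power series must then vanish as well.

Since $\gcd(L-K,K)=1$, an exponent $n(L-K)$ with $1\le n\le K-1$ arises only from the pair $(n,0)$. Thus $\Phi_{n0}=0$, and Eq. (D5) gives

$$
\sum_{j=1}^{K-1}c_j\sin(\pi jn/K)=0,\qquad n=1,\dots,K-1.
$$

The discrete sine transform is invertible, so $c_1=\dots=c_{K-1}=0$. Finally, $\sum_jjc_j=0$ gives $c_K=0$. This completes the proof.
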